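\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\crec}{crec}
\newcommand{\eps}{\varepsilon}

\title[Edge reversal and greedy records]
{Edge Reversal and Greedy Records for Fences and Circular Fences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahane and Huang proved that the greedy records of permutations are enumerated
by the order polynomial of a fence:
\[
\sum_{\pi\in S_n}t^{\rec_\eps(\pi)}=n!\,\Omega(P_\eps;t).
\]
We give a short elementary proof. Exactly one of the two orientations of an
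edge makes the corresponding position a record. As a result, the record
polynomial obeys the same deletion--contraction relation as the order
polynomial, and the identity reduces to the classical case of a chain. The
same argument proves Huang's formula for circular fences.
\end{abstract}

\maketitle

\section{Introduction}

The order polynomial \(\Omega(P;t)\) of a finite poset \(P\) counts, at each
positive integer \(t=m\), the weakly order-preserving maps from \(P\) to
\([m]=\{1,\ldots,m\}\) \cite[Chapter~3]{EC1}. Its coefficients can be
negative. Ferroni, Morales, and Panova showed that they are nonnegative for
fences and circular fences, and asked for a permutation statistic explaining
this in the zig-zag case \cite[Problem~5.3]{FMP}. Kahane \cite{Kahane} and
Huang \cite{Huang} independently found such a statistic for all fences. Their
two definitions agree after reflection, and we use Huang's.

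A sign word \(\eps\in\{+,-\}^{n-1}\) determines a fence \(P_\eps\) on
\(x_1,\ldots,x_n\), in which \(x_i\) covers \(x_{i+1}\) if \(\eps_i=+\) and
is covered by it if \(\eps_i=-\). It also determines a statistic
\(\rec_\eps\) on \(S_n\). One reads a permutation from right to left and
counts the entries that beat the latest record, where the sign \(\eps_i\)
says whether position \(i\) must be higher or lower to do so
(Definition~\ref{def:records}).

\begin{theorem}[{Kahane \cite{Kahane}; Huang \cite[Theorem~1.1]{Huang}}]
\label{thm:main}
If \(n\ge1\) and \(\eps\in\{+,-\}^{n-1}\), then
\[
\sum_{\pi\in S_n}t^{\rec_\eps(\pi)}=n!\,\Omega(P_\eps;t).
\]
\end{theorem}

The earlier proofs take the following routes. Kahane obtains one recurrence
for the left side from the position of the largest label. He obtains another
for the derivative of the right side from an expansion of Shareshian, Wright,
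and Zhao \cite{SWZ}, and reconciles the two algebraically. Huang passes to a
continuous model and expands its integral recurrences in the Bernstein basis;
he also gives a finite version of this transfer and a recursive bijection.
Til\`epe \cite{Tilepe} treats all skew shapes, of which fences are a special
case, using commuting transfer matrices, iterated integrals, and differential
equations.

This note contains two short proofs.
\begin{enumerate}[label=(\roman*)]
\item We prove Theorem~\ref{thm:main} by showing that its two sides, divided
by \(n!\), satisfy one relation: the sum over both orientations of an edge
equals the value with that edge deleted plus the value with it contracted. On
the record side the relation holds for each permutation separately. The only
polynomial we have to compute is that of a chain.
\item Applying the same relation to an edge of a cycle, we prove Huang's
formula for circular fences (Theorem~\ref{thm:cyclic}). Its original proof
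differentiates the trace of a matrix product and uses commutator identities
\cite[Section~4]{Huang}.
\end{enumerate}

For order polynomials the relation is an instance of Johnson's recurrence,
and using that recurrence to reduce a statement to chains goes back to
Stanley; see \cite{StanleyBrylawski} and \cite[Lemma~1.1 and Section~3]{BHK}.
Cutting a labeled fence at a record and erasing a non-record both occur in
Kahane's recurrence, where they are applied to the largest label. The step
that we have not found in earlier work is to fix a position and add its two
signs. Exactly one cut and one erasure then occur, whatever the permutation.

Section~\ref{sec:records} fixes notation, Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:cyclic} treats cycles. No result
of the papers above is used in the proofs.

\section{Fences and their greedy records}\label{sec:records}

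Throughout, sign words may be empty, and \((u,+,v)\), \((u,v)\), and so on
denote concatenations.

\begin{definition}\label{def:fence}
For \(\eps\in\{+,-\}^{n-1}\), write \(\Omega_\eps=\Omega(P_\eps;t)\). Thus
\(\Omega_\eps(m)\) is the number of sequences \((f_1,\ldots,f_n)\in[m]^n\)
such that, for each \(i<n\),
\begin{equation}\label{eq:ineq}
f_i\ge f_{i+1}\ \text{ if }\eps_i=+,
\qquad
f_i\le f_{i+1}\ \text{ if }\eps_i=-.
\end{equation}
\end{definition}

\begin{definition}\label{def:records}
Let \(\eps\in\{+,-\}^{n-1}\), and let \(a=a_1\cdots a_n\) be a word of
distinct numbers. The \emph{scan} of \(a\) visits the positions
\(n,n-1,\ldots,1\) in turn. Position \(n\) is a \emph{record}. On reaching
\(i<n\), call the entry \(h\) at the latest record the \emph{threshold}. Then
\(i\) is a record exactly when
\begin{equation}\label{eq:rule}
(\eps_i=+\text{ and }a_i>h)
\qquad\text{or}\qquad
(\eps_i=-\text{ and }a_i<h).
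\end{equation}
Let \(\rec_\eps(a)\) be the number of records, and put
\[
F_\eps=\frac1{n!}\sum_{\pi\in S_n}t^{\rec_\eps(\pi)}.
\]
\end{definition}

The number \(\rec_\eps(a)\) depends only on the relative order of the entries
of \(a\). In this notation, Theorem~\ref{thm:main} says that
\(F_\eps=\Omega_\eps\).

\begin{example}\label{ex:scan}
Let \(\pi=21543\). For \(\eps=(+,-,+,-)\) the records are the positions
\(5,3,2,1\), with entries \(3,5,1,2\). If the second sign is changed to
\(+\), only positions \(5\) and \(3\) are records.
\end{example}

\section{The edge-reversal proof}\label{sec:proof}

In both lemmas, \(u\) and \(v\) are arbitrary sign words, of lengths \(i-1\)
and \(n-i-1\). The words \((u,+,v)\) and \((u,-,v)\) therefore differ only in
their \(i\)-th sign.

\begin{lemma}[Edge reversal for order polynomials]\label{lem:omega}
We have
\[
\Omega_{(u,+,v)}+\Omega_{(u,-,v)}=\Omega_u\Omega_v+\Omega_{(u,v)}.
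\]
\end{lemma}

\begin{proof}
There are \(\Omega_u(m)\Omega_v(m)\) sequences in \([m]^n\) that satisfy the
inequalities of \(u\) on \(f_1,\ldots,f_i\) and those of \(v\) on
\(f_{i+1},\ldots,f_n\). At \(t=m\), the left side counts each of them once,
except that those with \(f_i=f_{i+1}\) are counted twice. Erasing \(f_i\)
shows that there are \(\Omega_{(u,v)}(m)\) of the latter.
\end{proof}

\begin{lemma}[Edge reversal for records]\label{lem:records}
We have
\[
F_{(u,+,v)}+F_{(u,-,v)}=F_uF_v+F_{(u,v)}.
\]
\end{lemma}

\begin{proof}
Fix \(\pi\in S_n\) and scan it with each of the words \((u,+,v)\) and
\((u,-,v)\). The two scans agree on positions \(n,\ldots,i+1\), so they reach
\(i\) with the same threshold \(h\ne\pi_i\). Hence exactly one of them makes
\(i\) a record. That scan continues with threshold \(\pi_i\), just as a fresh
scan of \(\pi_1\cdots\pi_i\) would. The other keeps its threshold, just as if
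\(\pi_i\) and its sign had been erased. Therefore
\begin{multline}\label{eq:pointwise}
t^{\rec_{(u,+,v)}(\pi)}+t^{\rec_{(u,-,v)}(\pi)}\\
=t^{\rec_u(\pi_1\cdots\pi_i)}\,t^{\rec_v(\pi_{i+1}\cdots\pi_n)}
+t^{\rec_{(u,v)}(\pi_1\cdots\pi_{i-1}\pi_{i+1}\cdots\pi_n)}.
\end{multline}
Now average over \(\pi\in S_n\). Each of the three subwords on the right has
uniformly distributed relative order, and the relative orders of the first
two are independent because they occupy disjoint positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on \(n\) and, for fixed \(n\), on the number of minus signs in
\(\eps\).

If there is no minus sign, then \(P_\eps\) is a chain and
\(\Omega_\eps=\binom{t+n-1}{n}\), while the records are the right-to-left
maxima. Inserting \(1\) into a permutation of \(\{2,\ldots,n\}\) adds one
such maximum if it is placed last, and none in the other \(n-1\) places. This
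gives the classical formula \(n!\,F_\eps=t(t+1)\cdots(t+n-1)\), so
\(F_\eps=\Omega_\eps\).

Otherwise write \(\eps=(u,-,v)\). The words \(u\), \(v\), and \((u,v)\) are
shorter than \(\eps\), and \((u,+,v)\) has fewer minus signs. By induction
and the two lemmas,
\[
F_\eps=F_uF_v+F_{(u,v)}-F_{(u,+,v)}
=\Omega_u\Omega_v+\Omega_{(u,v)}-\Omega_{(u,+,v)}=\Omega_\eps.
\qedhere
\]
\end{proof}

\begin{example}
In Example~\ref{ex:scan} we have \(u=(+)\) and \(v=(+,-)\), and the two scans
find \(4\) and \(2\) records. As \eqref{eq:pointwise} predicts, these numbers
are \(\rec_u(21)+\rec_v(543)=2+2\) and \(\rec_{(u,v)}(2543)=2\).

For the zig-zag with four elements, one reversal suffices:
\[
4!\,F_{(+,-,+)}
=24\left[\binom{t+1}{2}^2+\binom{t+2}{3}-\binom{t+3}{4}\right]
=5t^4+10t^3+7t^2+2t.
\]
\end{example}

\section{Circular fences and the closing edge}\label{sec:cyclic}

Let \(\eta\in\{+,-\}^n\) contain at least one plus sign. Let
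\(\Omega^\circ_\eta(m)\) count the sequences in \([m]^n\) that satisfy
\eqref{eq:ineq}, with signs \(\eta_i\), for all \(i\le n\), where
\(f_{n+1}=f_1\). If \(\eta\) is nonconstant, it orients a cycle acyclically,
and \(\Omega^\circ_\eta\) is the order polynomial of the resulting poset
\(C_\eta\). We also allow the all-plus word. It forces the sequence to be
constant, so that \(\Omega^\circ_\eta=t\).

\begin{definition}[{\cite[Section~4]{Huang}}]\label{def:cyclic}
Let \(a=a_1\cdots a_n\) be a word of distinct numbers. Its \emph{root} is the
position \(r\) holding the largest entry among the positions with sign \(+\).
The \emph{cyclic scan} makes \(r\) a record and then applies the rule
\eqref{eq:rule}, with signs \(\eta_i\), to the positions
\(r-1,\ldots,1,n,\ldots,r+1\) in this order. Let \(\crec_\eta(a)\) be the
number of records, and put
\[
F^\circ_\eta=\frac1{n!}\sum_{\pi\in S_n}t^{\crec_\eta(\pi)}.
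\]
\end{definition}

Rotating \(\eta\) changes neither \(\Omega^\circ_\eta\) nor \(F^\circ_\eta\),
since sequences and permutations can be rotated along with it. It is
therefore enough to reverse the last edge.

\begin{lemma}[Reversing the closing edge]\label{lem:cyclic}
If \(w\in\{+,-\}^{n-1}\) contains a plus sign, then
\[
\Omega^\circ_{(w,+)}+\Omega^\circ_{(w,-)}=\Omega_w+\Omega^\circ_w,
\qquad
F^\circ_{(w,+)}+F^\circ_{(w,-)}=F_w+F^\circ_w.
\]
\end{lemma}

\begin{proof}
At \(t=m\), the left side of the first identity counts each sequence
enumerated by \(\Omega_w(m)\) once, or twice if \(f_n=f_1\). Erasing \(f_n\)
shows that \(\Omega^\circ_w(m)\) sequences are counted twice.

For the second identity, fix \(\pi\in S_n\), put
\(\pi'=\pi_1\cdots\pi_{n-1}\), and let \(r\) be the root of \(\pi'\) with
respect to \(w\). It suffices to prove
\begin{equation}\label{eq:cyclic-pointwise}
t^{\crec_{(w,+)}(\pi)}+t^{\crec_{(w,-)}(\pi)}
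=t^{\rec_w(\pi)}+t^{\crec_w(\pi')}
\end{equation}
and average over \(\pi\). Note that a threshold can increase only at a
position with sign \(+\), and that every such position other than \(r\) and
\(n\) has an entry smaller than \(\pi_r\).

Suppose that \(\pi_n>\pi_r\). For \((w,+)\) the root is \(n\), so the cyclic
scan is the ordinary scan and finds \(\rec_w(\pi)\) records. For \((w,-)\)
the root is \(r\), and the threshold never exceeds \(\pi_r\). Thus \(n\) is
not a record, and the scan finds \(\crec_w(\pi')\) records.

Suppose that \(\pi_n<\pi_r\). Both cyclic scans start at \(r\) and reach
\(n\) with the same threshold, so exactly one of them makes \(n\) a record.
The scan that does not finds \(\crec_w(\pi')\) records. The scan that does
consists of a fresh scan of \(\pi_1\cdots\pi_r\) followed by a fresh scan of
\(\pi_{r+1}\cdots\pi_n\). The ordinary scan of \(\pi\) with signs \(w\)
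consists of the same two pieces in the opposite order. Indeed, its threshold
starts at \(\pi_n<\pi_r\) and stays below \(\pi_r\) until it reaches \(r\),
so \(r\) is a record. Hence this cyclic scan finds \(\rec_w(\pi)\) records,
which proves \eqref{eq:cyclic-pointwise}.
\end{proof}

\begin{theorem}[{Huang \cite[Section~4]{Huang}}]\label{thm:cyclic}
If \(\eta\in\{+,-\}^n\) is nonconstant, then
\[
\sum_{\pi\in S_n}t^{\crec_\eta(\pi)}=n!\,\Omega(C_\eta;t).
\]
\end{theorem}

\begin{proof}
We prove \(F^\circ_\eta=\Omega^\circ_\eta\) for every \(\eta\) containing a
plus sign, by induction on \(n\) and then on the number of minus signs. If
there is no minus sign, the root holds the largest entry and is the only
record, so both sides equal \(t\). Otherwise rotate \(\eta\) into the form
\((w,-)\), where \(w\) contains a plus sign. By Lemma~\ref{lem:cyclic},
Theorem~\ref{thm:main}, and induction,
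\[
F^\circ_\eta=F_w+F^\circ_w-F^\circ_{(w,+)}
=\Omega_w+\Omega^\circ_w-\Omega^\circ_{(w,+)}=\Omega^\circ_\eta.
\qedhere
\]
\end{proof}

\begin{example}
Take \(w=(+,-,+)\). The posets \(C_w\) and \(C_{(w,+)}\) are chains with
three and four elements. For the crown \((w,-)\) we obtain
\[
4!\,F^\circ_{(w,-)}
=4!\,F_w+24\binom{t+2}{3}-24\binom{t+3}{4}
=4t^4+8t^3+8t^2+4t,
\]
which matches the direct computation in \cite[Section~4]{Huang}.
\end{example}

\section{Concluding remarks}

The induction involves subtraction, so it does not replace the explicit
bijection of \cite{Huang}, and we have not considered the refinements by
record set and terminal value given there. It also depends on the fact that
oriented paths and cycles remain paths and cycles when an edge is reversed or
contracted. General skew shapes have no such closure property, and it would
be interesting to find a comparably short proof of the identity in
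\cite{Tilepe}.

\end{document}
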